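\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Conj}[Thm]{Conjecture}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\grt}{\mathfrak{grt}_1}
\newcommand{\GRT}{\mathrm{GRT}_1}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{On the depth filtration in the Kaneko--Zagier conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11M32, 17B01}
\keywords{symmetric multiple zeta values, finite multiple zeta values, depth filtration, pentagon equation}
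\begin{abstract}
The Kaneko--Zagier conjecture predicts that, modulo $\zeta(2)$, every multiple zeta value of depth $d$ is a linear combination of symmetric multiple zeta values of depth at most $d+1$. We do not prove this in general. We show that depth $d+\sqrt{2d}$ always suffices, and that the prediction is true for $d\leq4$ in all weights. We also prove it in all depths modulo products of three factors.
\end{abstract}
\maketitle

\section{Introduction}

An index $\bk=(k_1,\dots,k_r)\in(\ZZ_{>0})^r$ has weight $k_1+\cdots+k_r$ and depth $r$. If $k_r\geq2$, its multiple zeta value (MZV) is
\[
\zeta(\bk)\coloneqq\sum_{0<n_1<\cdots<n_r}\frac1{n_1^{k_1}\cdots n_r^{k_r}}.
\]
If $k_r=1$, then $\zeta(\bk)$ means the shuffle regularized value. Let $\cZ_k$ be the $\QQ$-span of the MZVs of weight $k$, and put $\overline{\cZ}\coloneqq\bigoplus_k\cZ_k/\zeta(2)\cZ_{k-2}$. Kaneko and Zagier \cite{kz} attached to $\bk$ a finite multiple zeta value (FMZV) and a symmetric multiple zeta value (SMZV):
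\begin{align*}
\zeta_{\cA}(\bk)&\coloneqq\biggl(\sum_{0<n_1<\cdots<n_r<p}\frac1{n_1^{k_1}\cdots n_r^{k_r}}\bmod p\biggr)_p\in\cA\coloneqq\prod_p\mathbb{F}_p\Big/\bigoplus_p\mathbb{F}_p,\\
\zeta_{\cS}(\bk)&\coloneqq\sum_{i=0}^r(-1)^{k_{i+1}+\cdots+k_r}\zeta(k_1,\dots,k_i)\zeta(k_r,\dots,k_{i+1})\in\overline{\cZ}.
\end{align*}
Their main conjecture says that $\zeta_{\cA}(\bk)\mapsto\zeta_{\cS}(\bk)$ is an isomorphism from the algebra of FMZVs to $\overline{\cZ}$, and that it shifts the depth filtration by one.

The second assertion is a statement about real numbers. For $k\geq1$, let $D_{k,d}$ and $S_{k,d}$ be the subspaces of $\overline{\cZ}$ spanned by the MZVs and by the SMZVs, respectively, of weight $k$ and depth at most $d$.

\begin{Conj}[Kaneko--Zagier \cite{kz}; see {\cite[Conjecture 1.5]{s}}]\label{conj}
We have $D_{k,d}=S_{k,d+1}$ for all $k\geq1$ and $d\geq0$.
\end{Conj}

The inclusion $S_{k,d+1}\subset D_{k,d}$ belongs to the circle of parity theorems (cf.\ \cite{h,kz}). In the other direction, the basic result ignores the depth.

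\begin{Thm}[Yasuda {\cite[Theorem 6.1]{y}}]
The SMZVs span $\overline{\cZ}$.
\end{Thm}

Yasuda argues modulo products and then expands the products by the harmonic product. Each factor costs one unit of depth, so that a product of $d$ odd zeta values is expressed in depth $2d$. The work of Kina \cite{ki} and of Bachmann and Risan \cite{br} covers Conjecture \ref{conj} for $d\leq2$, and for $d=3$ in even weight. For large $d$, these results leave an excess of depth that is linear in $d$. Seki \cite{s} derived the Kaneko--Zagier conjecture from the dimension and direct sum conjectures, with the depth assertion as the one exception.

Our main theorem reduces the excess to the order of $\sqrt d$.

\begin{Thm}\label{thm:main}
Let $k,m\geq1$ and $d\geq0$. If $2d<(m+1)(m+4)$, then
\[
S_{k,d+1}\subset D_{k,d}\subset S_{k,d+m}.
\]
\end{Thm}

For $d\geq1$ one can take $m=\lfloor\sqrt{2d}\rfloor$. The cases $m=1,2$ give exact results.

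\begin{Cor}\label{cor:low}
Conjecture \ref{conj} holds for $d\leq4$. If $k+d$ is odd, it holds for $d\leq9$.
\end{Cor}

The conjecture remains open in general, but only products of three or more factors can obstruct it. Let $P_{k,d}$ be the sum of the spaces $D_{k_1,d_1}D_{k_2,d_2}D_{k_3,d_3}$ with $k_i\geq1$, $\sum k_i=k$ and $\sum d_i=d$.

\begin{Thm}\label{thm:triple}
We have $D_{k,d}=S_{k,d+1}+P_{k,d}$ for all $k\geq1$ and $d\geq0$.
\end{Thm}

Our proofs use only the associator relations, so they also apply to FMZVs. Part (i) below was proved for $r\leq4$, even for formal FMZVs, in \cite[Main Theorem B]{br}.

\begin{Cor}\label{cor:finite}
\begin{enumerate}
\item[(i)] If $r\leq6$ and $k\equiv r\pmod2$, every FMZV of weight $k$ and depth $r$ is a $\QQ$-linear combination of FMZVs of weight $k$ and smaller depth.
\item[(ii)] Let $r_1,\dots,r_n,m\geq1$ and $d\coloneqq\sum(r_i-1)$. If $2d<(m+1)(m+4)$, every product of FMZVs of depths $r_1,\dots,r_n$ is a $\QQ$-linear combination of FMZVs of depth at most $d+m$.
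\end{enumerate}
\end{Cor}

Section 2 contains the proof of Theorem \ref{thm:main}. We evaluate depth-graded generating functions at the integers $0,\dots,N$ and descend on $N$. Section 3 treats Theorem \ref{thm:triple} and the corollaries.

\section{Proof of Theorem \ref{thm:main}}

\subsection{Algebraic setup}

The weight of a word in $e_0,e_1$ is its length, and its depth is its degree in $e_1$. Let $R$ be a commutative $\QQ$-algebra, and let $\Phi\in R\langle\!\langle e_0,e_1\rangle\!\rangle$ be an $R$-point of the graded Grothendieck--Teichm\"uller group $\GRT$ \cite{d}. From now on, $D_{k,d}\subset R$ is the span of the coefficients in $\Phi$ of the words of weight $k$ and depth at most $d$. The SMZV of $\Phi$ with index $\bk$ is the coefficient of $e_1e_0^{k_1-1}\cdots e_1e_0^{k_r-1}e_1$ in $\Phi^{-1}e_1\Phi$, and $S_{k,d}$ is defined accordingly. For the Drinfeld associator reduced to $R=\overline{\cZ}$, this coefficient is $\pm\zeta_{\cS}(\bk)$ (see \cite[\S2]{s}), and we recover the spaces of Section 1. We prove Theorems \ref{thm:main} and \ref{thm:triple} for every $\Phi$.

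We need the following facts from \cite{d,i}. The Lie algebra $\grt$ is spanned by homogeneous Lie polynomials $\psi(e_0,e_1)$ of weight at least $3$. They satisfy $\psi(e_1,e_0)=-\psi(e_0,e_1)$ and
\begin{gather}
[\psi(e_0,e_1),e_0]+[\psi(e_\infty,e_1),e_\infty]=0,\qquad e_\infty\coloneqq-e_0-e_1,\label{eq:special}\\
\sum_{i\in\ZZ/5\ZZ}\psi(\tau_i,\tau_{i+1})=0.\label{eq:pentagon}
\end{gather}
The pentagon equation \eqref{eq:pentagon} holds in the sphere braid Lie algebra $\fp$ on five strands. This is a graded extension of a free Lie algebra of rank $2$ by one of rank $3$. Its generators $\tau_i$ satisfy $[\tau_i,\tau_{i+2}]=0$ and $\sum_i[\tau_i,\tau_{i+1}]=0$.

There are two actions of $\grt$ on $\QQ\langle e_0,e_1\rangle$. The first, $w\mapsto\psi\cdot w$, is the derivation with $\psi\cdot e_0=0$ and $\psi\cdot e_1=[e_1,\psi]$. The second is $\psi\circ w\coloneqq\psi\cdot w+\psi w$. Since $\GRT$ is prounipotent, there is a group-like element $g$ in the weight completion of $U(\grt)\otimes R$ such that
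\begin{equation}\label{eq:g}
g\circ1=\Phi,\qquad g\cdot e_1=\Phi^{-1}e_1\Phi.
\end{equation}
By Furusho's theorem \cite{f}, $\Phi$ satisfies the regularized double shuffle relations with $\zeta(2)=0$. Hence its SMZVs obey the harmonic product (see \cite[\S3]{br}), and $S_{k,r}S_{l,s}\subset S_{k+l,r+s}$.

Let $\fg$ be the associated graded of $\grt$ for the decreasing depth filtration. We identify $e_0^{n_0}e_1e_0^{n_1}\cdots e_1e_0^{n_d}$ with $y_0^{n_0}\cdots y_d^{n_d}$. A non-zero element of $\fg$ of weight $k$ and depth $d$ then becomes a polynomial $F(y_0,\dots,y_d)$ of degree $k-d>0$. It has the following properties (cf.\ \cite{b}).
\begin{enumerate}
\item[(a)] $F$ is invariant under simultaneous translation of the variables.
\item[(b)] $F$ is even, that is, $k\equiv d\pmod 2$.
\item[(c)] For $z\in\QQ$ and a finite set $Y\subset\QQ$, the element
\[
F_z\coloneqq\sum_{y_1,\dots,y_d\in Y}F(z,y_1,\dots,y_d)x_{y_1}\cdots x_{y_d}
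\]
is a Lie polynomial in the non-commuting letters $x_y$ $(y\in Y)$.
\item[(d)] $F$ is invariant under cyclic permutations of the variables.
\end{enumerate}
Indeed, (a) holds for all Lie polynomials of positive depth, and (b) is the lowest part of \eqref{eq:special}. By (a) and Ree's criterion, (c) is the lowest part of the harmonic relations. The antipode shows that reversing $y_0,\dots,y_d$, or only $y_1,\dots,y_d$, multiplies $F$ by $(-1)^{d-1}$. This gives (d).

\subsection{Depth-graded symmetric values}

To an element of depth $r+1$ with polynomial $P(y_0,\dots,y_{r+1})$ we attach the function
\[
X(z;y_1,\dots,y_r)\coloneqq P(z,y_1,\dots,y_r,z),
\]
which we say has length $r$. The first action of $\grt$ descends to these functions, since it kills $e_0$. Its lowest part is the action of $\fg$ given by
\begin{multline}\label{eq:action}
(F\cdot X)(z;y_1,\dots,y_{r+d})=\sum_{i=0}^rX(z;y_1,\dots,y_i,y_{i+d+1},\dots,y_{r+d})\\
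\times\bigl(F(y_{i+1},\dots,y_{i+d+1})-F(y_i,\dots,y_{i+d})\bigr),
\end{multline}
where $y_0=y_{r+d+1}=z$. The same formula defines an action on rational functions, because the module axioms involve only finitely many values of $X$ at a time. We put
\[
H(z;y_1)\coloneqq\frac1{z-y_1}.
\]
By (d), $F\cdot H$ is a polynomial. The next lemma is a parity computation of the kind on which \cite{y} rests.

\begin{Lem}\label{lem:parity}
Let $\psi\in\grt$ be homogeneous in weight, with lowest part $F$ of depth $d$. Then the functions attached to $\psi\cdot e_1$ vanish in lengths at most $d$, and the one of length $d+1$ is $-F\cdot H$.
\end{Lem}

\begin{proof}
Let $\psi_r$ be the part of depth $r$. The function of length $r$ is
\[
\psi_r(y_1,\dots,y_r,z)-\psi_r(z,y_1,\dots,y_r),
\]
and it vanishes for $r\leq d$ by (d). Let $\nabla$ be the derivation with $\nabla e_0=e_1$ and $\nabla e_1=0$. By (b), the part of depth $d+1$ of \eqref{eq:special} reads
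\[
2[\psi_{d+1},e_0]=[\nabla\psi_d,e_0]+[\psi_d,e_1].
\]
For $i\in\ZZ/(d+2)\ZZ$, let $F^{(i)}$ be the value of $F$ at $y_0,\dots,y_{d+1}$ with $y_i$ omitted, and put $G_i\coloneqq(F^{(i+1)}-F^{(i)})/(y_i-y_{i+1})$. Since $\nabla\psi_d=G_0+\cdots+G_d$, we get
\[
\psi_{d+1}=\frac12(G_0+\cdots+G_{d+1})-G_{d+1}.
\]
The sum in parentheses is cyclically invariant. So the function of length $d+1$ is
\[
G_{d+1}(z,y_1,\dots,y_{d+1})-G_{d+1}(y_1,\dots,y_{d+1},z),
\]
which equals $-F\cdot H$ by \eqref{eq:action}.
\end{proof}

Fix $k\geq1$. For a $\QQ$-linear map $\lambda\colon R\to\QQ$, let $g_\lambda\in U(\grt)$ be the result of applying $\lambda$ to the part of weight $k$ of $g$. If $g_\lambda=0$, then $\lambda$ kills all $D_{k,d}$ and $S_{k,d}$. By the Poincar\'e--Birkhoff--Witt (PBW) theorem, $\gr U(\grt)=U(\fg)$ as Hopf algebras. We write $U^+$ for augmentation ideals, and $\Delta_j$ for the iterated coproduct followed by the projection to $(U^+)^{\otimes j}$.

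\begin{Lem}\label{lem:dual}
Suppose that $g_\lambda\neq0$, and let $u\in U(\fg)$ be its lowest part, of depth $n$.
\begin{enumerate}
\item[(i)] We have $n\equiv k\pmod2$, $\lambda(D_{k,n-1})=\lambda(S_{k,n})=0$ and $\lambda(D_{k,n})\neq0$.
\item[(ii)] If $\lambda(S_{k,n+m})=0$, then $u\cdot H^{\otimes m}=0$.
\end{enumerate}
\end{Lem}

\begin{proof}
The congruence follows from (b). The element $F_1\circ\cdots\circ F_q\circ1$ equals the product $F_1\cdots F_q$ in $\QQ\langle e_0,e_1\rangle$ up to products of fewer Lie polynomials. Hence $v\mapsto v\circ1$ is injective on $U(\fg)$, and \eqref{eq:g} gives the assertions on $D_{k,n-1}$ and $D_{k,n}$.

By Lemma \ref{lem:parity}, the tensor of functions attached to $\Delta_j(g_\lambda)\cdot e_1^{\otimes j}$ vanishes in total length less than $n+j$. For $j=1$ this gives $\lambda(S_{k,n})=0$. In total length $n+j$ the tensor equals $(-1)^j\Delta_j(u)\cdot H^{\otimes j}$. It is translation invariant in each factor, so we may put $z=0$ in each. Since $g$ is group-like, its coefficients are then values of $\lambda$ on products of $j$ SMZVs of total weight $k$ and total depth $n+j$. Under the hypothesis of (ii), these vanish for $j\leq m$. Finally, $u\cdot H^{\otimes m}$ is a sum of these tensors with copies of $H$ inserted.
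\end{proof}

Part (i) shows that a linear form killing $D_{k,d}$ kills $S_{k,d+1}$, which is the first inclusion of Theorem \ref{thm:main}. If $\lambda$ kills $S_{k,d+m}$ but not $D_{k,d}$, then $n\leq d$ and $u\cdot H^{\otimes m}=0$. The second inclusion is therefore a consequence of the next statement.

\begin{Thm}\label{thm:graded}
If $0\neq u\in U(\fg)$ has depth $d$ and $u\cdot H^{\otimes m}=0$, then $2d\geq(m+1)(m+4)$.
\end{Thm}

\subsection{A consequence of the pentagon equation}

The operators in the following proof are modelled on the dynamical equations of Felder, Markov, Tarasov, and Varchenko \cite{fmtv}.

\begin{Lem}\label{lem:pentagon}
Let $F\in\fg$ have depth $d\geq2$, let $Y\subset\QQ$ be finite, and let $Y^*\coloneqq Y\cup\{y_*\}$ with $y_*\in\QQ\setminus Y$. Suppose that $F$ vanishes at all points of $(Y^*)^{d+1}$ having at most one coordinate $y_*$. Then $F$ vanishes on $(Y^*)^{d+1}$.
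\end{Lem}

\begin{proof}
Filter $\fp$ by the degree in $\tau_2,\tau_3,\tau_5$. Write the classes of $\tau_1,\dots,\tau_5$ in $\gr\fp$ as $Z_2,T_2,T_1,Z_1,T$, and put $T_0\coloneqq T-T_1-T_2$. Then
\begin{equation}\label{eq:rel}
[Z_1,Z_2]=[Z_1,T_2]=[Z_2,T_1]=[Z_1-Z_2,T_0]=[T_1,T]=[T_2,T]=0.
\end{equation}
These relations force $Z_1$ and $T_1$ to normalize the subalgebra generated by $Z_2,T_2,T_0$. So the Lie algebra they define is no larger than $\fp$ in any degree, and they are a presentation of $\gr\fp$. The lowest part of \eqref{eq:pentagon} thus holds for all operators satisfying \eqref{eq:rel}. With $\psi$ the Lie polynomial corresponding to $F$, it reads
\begin{equation}\label{eq:linpent}
\psi(Z_2,T_2)=\psi(Z_2,T_2+T_0)+\psi(Z_1,T_1)-\psi(Z_1,T_1+T_0).
\end{equation}
Here we used that $T_1$ commutes with $Z_2$ and $T$, and that $T_2$ commutes with $Z_1$ and $T$.

Let $\mathfrak{t}$ be the Drinfeld--Kohno Lie algebra on the set $\{1,2\}\sqcup Y$, with generators $t_{ij}$. Let $V$ be the free $U(\mathfrak{t})$-module spanned by the rational functions
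\[
\frac1{(z_1-y)(z_2-y')},\qquad\frac1{(z_1-z_2)(z_2-y')}\qquad(y,y'\in Y^*).
\]
Let $(Z_1,Z_2)$ act on them by $(y,y')$ and $(y',y')$, respectively. For $\omega\in V$ and $i=1,2$, put
\begin{gather*}
\rho_i\omega\coloneqq\lim_{z_i\to\infty}z_i\omega,\qquad\rho_0\omega\coloneqq\lim_{s\to\infty}s\,\omega(z_1+s,z_2+s),\\
\eta_i\coloneqq\sum_{y\in Y}\frac{t_{iy}}{z_i-y},\qquad\eta\coloneqq\frac{t_{12}}{z_1-z_2},\\
T_1\coloneqq(\eta_1+\eta)\rho_1,\qquad T_2\coloneqq(\eta_2-\eta)\rho_2,\qquad T_0\coloneqq(\eta_1+\eta_2)\rho_0.
\end{gather*}
By partial fractions, these operators preserve $V$, and the construction is symmetric in $1$ and $2$. The first four relations in \eqref{eq:rel} are immediate. If $\omega$ is a basis function multiplied by $c\in U(\mathfrak{t})$, then
\begin{equation}\label{eq:rho}
\rho_1(T_2+T_0)\omega=\eta_2c,\qquad\rho_2T_1\omega=\eta_1c,\qquad\rho_0T_1\omega=\eta c.
\end{equation}
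Hence $[T_1,T]\omega=[\eta_1+\eta,\eta_2-\eta]c$, which is zero by the defining relations of $\mathfrak{t}$. By symmetry, $[T_2,T]=0$.

Put $\omega_y\coloneqq1/((z_1-y_*)(z_2-y))$ for $y\in Y$, and $\omega_{y_*}\coloneqq1/((z_1-y_*)(z_2-z_1))$. Apply \eqref{eq:linpent} to $\omega_{y_0}$ with $y_0\in Y$, and then apply $\rho_1$. Each term is a combination of values $F(y_d,\dots,y_0)$ or $F(y_d,\dots,y_1,y_*)$, where the arguments are the successive eigenvalues of $Z_2$ or $Z_1$.

In the last two terms we have $y_1,\dots,y_d\in Y$. The same holds in the first term on the right, since by \eqref{eq:rho} the operators $Z_2$ and $T_2+T_0$ descend along $\rho_1$ and $\eta_2$ has no pole at $y_*$. So the right side vanishes.

On the left, $Z_2\omega_y=y\omega_y$ and $T_2(c\omega_y)=\sum_{y'\in Y^*}t_{y'}c\,\omega_{y'}$, where $t_{y_*}\coloneqq t_{12}$ and $t_y\coloneqq t_{2y}$ otherwise. We obtain
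\[
\sum_{y_1,\dots,y_{d-1}\in Y^*,\ y_d\in Y}F(y_d,\dots,y_0)\frac{t_{y_d}\cdots t_{y_1}}{z_2-y_d}=0.
\]
The $t_y$ generate a free associative algebra, so all these values of $F$ vanish. By (d), every word of the Lie polynomial $F_{y_0}$, formed over $Y^*$, begins with $x_{y_*}$. Order the letters so that $x_{y_*}$ is the largest. The least word of a non-zero Lie polynomial is a Lyndon word \cite{r}, and a Lyndon word of length $d\geq2$ cannot begin with the largest letter. Thus $F_{y_0}=0$ for all $y_0\in Y$. We conclude by (d) and $F(y_*,\dots,y_*)=0$.
\end{proof}

\subsection{Restriction to integer points}

Take $Y=\{0,\dots,N\}$ with $N\geq1$, and put $A_N\coloneqq\QQ\langle x_0,\dots,x_N\rangle$. For a polynomial $X(z;y_1,\dots,y_r)$ and $z\in Y$, define $X_z\in A_N$ as in (c). Let $\partial_F$ be the derivation with $\partial_Fx_y=[F_y,x_y]$. By (d), we have $\partial_F\sum_yx_y=0$, and \eqref{eq:action} becomes
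\[
(F\cdot X)_z=\partial_F^zX_z,\qquad\partial_F^z\coloneqq\partial_F-\ad(F_z).
\]
Hence $F\mapsto\partial^z_F$ is a Lie homomorphism. Since $\partial_F^zx_z=0$, we obtain a $\fg$-module
\[
M_N\coloneqq\bigoplus_{z=0}^NA_N/[A_N,x_z].
\]
Put $H_z\coloneqq\sum_{y\neq z}x_y/(z-y)$. Formula \eqref{eq:action} gives
\[
(F\cdot H)_z=\partial_F^zH_z+[x_z,(\partial F/\partial y_0)_z].
\]
So the relation $u\cdot H^{\otimes m}=0$ persists in $M_N^{\otimes m}$, where $H$ now denotes $(H_z)_z$.

If $F$ has depth one, we replace it by the function that equals $F(y,y')-F(0,1)$ for $y\neq y'$ and $0$ for $y=y'$. This preserves (a)--(d) and changes $\partial_F^z$ by a multiple of $\ad(x_z)$. The latter commutes with all $\partial_F^z$ and acts trivially on $M_N$. Therefore $F\mapsto(\partial_F^z)_z$ is still a homomorphism, and the module $M_N$ is unchanged.

Let $\fg_N$ be the image of this homomorphism, graded by depth. Its kernel consists of the $F$ that vanish on $Y^{d+1}$. Indeed, if $F$ is in the kernel, the Lie polynomial $F_y-F_z$ commutes with $x_y$ and $x_z$, so it is zero. Then $F$ is constant on $Y^{d+1}$ by (d), and it vanishes on the diagonal.

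It follows that there are surjections $\fg_N\to\fg_{N-1}$, and that a non-zero element of $U(\fg)$ has non-zero image in $U(\fg_N)$ for large $N$. Moreover, $\fg_1=0$. In depth one this is due to the normalization. In higher depth, $F(0,1,\dots,1)=0$ by (c), and Lemma \ref{lem:pentagon} applies.

Through $\partial_F^0$, the Lie algebra $\fg_N$ acts on $B_N\coloneqq A_N/(x_0)=\QQ\langle x_1,\dots,x_N\rangle$. The map $M_N\to B_N$ given by $X\mapsto X_0|_{x_0=0}$ is equivariant, and it sends $H$ to
\[
h\coloneqq-\sum_{y=1}^N\frac{x_y}y.
\]

Now let $N\geq2$. Let $\ff$ be the free Lie algebra on $x_1,\dots,x_{N-1}$, and put $E\coloneqq U(\ff)=B_{N-1}$. Let $I$ be the ideal generated by $x_N$ in the free Lie algebra on $x_1,\dots,x_N$. We extend $\ad$ multiplicatively and put $\xi(f)\coloneqq\ad(f)x_N$ for $f\in E$. By Lazard's elimination theorem \cite{r}, $\xi$ identifies $I$ with the free Lie algebra on the vector space $E$. Multiplication $U(I)\otimes E\to B_N$ is bijective.

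Let $\fk$ be the kernel of $\fg_N\to\fg_{N-1}$. By (a), an element $F\in\fk$ vanishes on $Y^{d+1}$ unless both $0$ and $N$ occur among its arguments. So it acts on $B_N$ by $\ad(K)$, where
\[
K\coloneqq-F_0|_{x_0=0}\in I.
\]
The map $F\mapsto K$ is therefore a Lie homomorphism, and it is injective by Lemma \ref{lem:pentagon}. We use it to regard $U(\fk)$ as a subalgebra of $U(I)\subset B_N$.

For $X=(X_z)_z\in\bigoplus_zA_N$ without constant terms, write $X_z=\sum_yx_yX_{z,y}$.

\begin{Lem}\label{lem:formula}
Let $K=\sum_{y=1}^NK_yx_y\in U^+(\fk)$ and $0<z<N$. After setting $x_0=0$, we have
\[
(K\cdot X)_{z,0}=\sum_{y=1}^NK_yx_y(X_{z,0}-X_{z,y})+K_zX_z.
\]
\end{Lem}

\begin{proof}
First let $K$ correspond to $F\in\fk$. We collect the words of $\partial_FX_z-F_zX_z+X_zF_z$ that begin with $x_0$ and contain no other $x_0$. For $y\neq0$, every word of $F_y$ contains $x_0$, and by (d) the words of this kind in $F_y$ add up to $-x_0K_y$. Hence $\partial_F$ contributes only when it acts on the first letter of a word. A first letter $x_0$ gives $x_0KX_{z,0}$, and a first letter $x_y$ with $y\neq0$ gives $-x_0K_yx_yX_{z,y}$. The term $-F_zX_z$ gives $x_0K_zX_z$, and $X_zF_z$ gives nothing.

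Moreover, $(F\cdot X)_z$ vanishes at $x_0=0$. So the formula shows that further elements of $\fk$ act on $(F\cdot X)_{z,0}$ by left multiplication. This yields the general case.
\end{proof}

\begin{Lem}\label{lem:euler}
Let $X=w\cdot H\in\bigoplus_zA_N$ with $w\in U(\fg_N)$. After setting $x_0=x_N=0$, we have
\[
\sum_{0<z<N}(z-N)\ad(X_{z,0}-X_{z,N})x_z=NX_0.
\]
\end{Lem}

\begin{proof}
Let $|\cdot|$ denote the class in $A_N/[A_N,A_N]$, and put $C\coloneqq\sum_{y<z}|x_yx_z|$. We have $\sum_z(z-N)|x_zH_z|=C$ and $|x_z\partial_F^zX_z|=\partial_F|x_zX_z|$. Also $\partial_FC=0$, since $2C=|(\sum x_y)^2|-\sum|x_y^2|$. Thus, with $\varepsilon$ the constant term of $w$,
\begin{equation}\label{eq:euler}
\sum_{z=0}^{N-1}(z-N)|x_zX_z|=\varepsilon C.
\end{equation}

Each $X_z$ is a Lie polynomial. For $y\neq z$, its part of degree one in $x_y$ is therefore $\ad(f^*)x_y$, where $f=X_{z,y}|_{x_y=0}$ and $f^*$ is the antipode of $f$. We have $|x_z\ad(f^*)x_y|=|x_y\ad(f)x_z|$. So the parts of \eqref{eq:euler} of bidegrees $(1,0)$ and $(0,1)$ in $(x_0,x_N)$ give
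\[
-NX_0+\sum_{0<z<N}(z-N)\ad(X_{z,0})x_z=\varepsilon\sum_{0<y<N}x_y=\sum_{0<z<N}(z-N)\ad(X_{z,N})x_z.\qedhere
\]
\end{proof}

\begin{Lem}\label{lem:koszul}
Let $U^+_{\leq a}$ be the part of $U^+(I)$ of degree at most $a$ in the letters. Then the adjoint action defines an injective map
\[
U^+_{\leq a}\otimes\Sym^a\ff\longrightarrow\Sym^a(\ff\oplus I).
\]
\end{Lem}

\begin{proof}
Put $\theta\coloneqq\sum_\alpha\ad(\alpha)\otimes\partial/\partial\alpha$, where $\alpha$ runs over a basis of $\ff$. We first show that $\theta\colon I\otimes\Sym^c\ff\to I\otimes\Sym^{c-1}\ff$ is injective on the part whose first factor has degree at most $c$.

The $E$-module $U^+(I)=\bigoplus_{p\geq1}E^{\otimes p}$ contains $I$, and it is free on homogeneous generators of positive degree. So we may replace $I$ by $E$, with $\ff$ acting by left multiplication and the first factor of degree less than $c$. On PBW symbols, $\theta$ is the polarization operator
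\[
\Sym^j\ff\otimes\Sym^c\ff\longrightarrow\Sym^{j+1}\ff\otimes\Sym^{c-1}\ff,\qquad j<c.
\]
This is the raising operator of a locally finite $\mathfrak{sl}_2$-module on the space of weight $j-c<0$, so it is injective.

Now take a non-zero element of the source whose first factor has PBW degree $q$, so that $1\leq q\leq a$. Regard its symbol $\sigma$ as an element of $I^{\otimes q}\otimes\Sym^a\ff$ that is symmetric in the copies of $I$. Each of these factors has degree at most $a-q+1$. The component of the image in $\Sym^qI\otimes\Sym^{a-q}\ff$ is $(-1)^q\theta_q\cdots\theta_1\sigma$, where $\theta_j$ uses the $j$-th copy of $I$. It is non-zero by the first part, applied with $c=a,a-1,\dots,a-q+1$.
\end{proof}

\subsection{Descent}

Let $a,b\geq0$ and $a+b\geq1$. We say that $u\in U(\fg_N)$ has \emph{type} $(a,b)$ if $u$ is non-zero, homogeneous in depth, and
\[
u\cdot(h^{\otimes a}\otimes H^{\otimes b})=0\quad\text{in }B_N^{\otimes a}\otimes M_N^{\otimes b}.
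\]
Let $\delta(a,b)$ be the least depth of such an element over all $N\geq1$, with $\delta(a,b)=\infty$ if there is none. Since $h,H\neq0$, it is positive.

Let $u$ have type $(a,b)$ and depth $d$. Setting $x_N=0$ and dropping the summand $z=N$ gives equivariant maps $B_N\to B_{N-1}$ and $M_N\to M_{N-1}$. So we may decrease $N$ until $u$ has image zero in $U(\fg_{N-1})$. Then $N\geq2$, because $\fg_1=0$. By the PBW theorem,
\begin{equation}\label{eq:u}
u=\sum_iK_iu_i,\qquad K_i\in U^+(\fk),
\end{equation}
where the $u_i$ are the ordered monomials in homogeneous lifts of a homogeneous basis of $\fg_{N-1}$. Each $K_i$ is homogeneous, and its degree and the depth of $u_i$ add up to $d$.

Let $p\geq1$ be the least degree in $x_N$ that occurs in the $K_i$. Let $L_i\in U(I)$ be the part of $K_i$ of degree $p$ in $x_N$, and let $\ell$ be the largest total degree of a non-zero $L_i$.

A non-zero element of $U^+(I)$ contains a word ending with $x_N$. Indeed, if we write it as $\sum_fK_f\xi(f)$ with $K_f\in U(I)$ and $f$ running over the words of $E$, then these words add up to $\sum_fK_ffx_N\neq0$. So we can choose a word $W$ of length $\ell$, ending with $x_N$, whose coefficients $c_i$ in the $L_i$ are not all zero. Put
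\[
u'\coloneqq\sum_ic_iu_i\in U(\fg_{N-1}).
\]
This element is non-zero and has depth $d-\ell$.

\begin{Prop}\label{prop:descent}
\begin{enumerate}
\item[(i)] If $\ell\leq a$, then $u'$ has type $(a,b)$.
\item[(ii)] If $b\geq1$, then $u'$ has type $(a+1,b-1)$.
\end{enumerate}
\end{Prop}

\begin{proof}
(i) Let $Q_i\in\Sym^a\ff\otimes M_{N-1}^{\otimes b}$ be the image of $u_i\cdot(h^{\otimes a}\otimes H^{\otimes b})$. In the relation satisfied by $u$, project the last $b$ factors to $M_{N-1}$, where $\fk$ acts trivially. The part of degree $p$ in $x_N$ is then
\begin{equation}\label{eq:lead}
\sum_i\ad(L_i)Q_i=0.
\end{equation}
Lemma \ref{lem:koszul} gives $\sum_iL_i\otimes Q_i=0$, and hence $\sum_ic_iQ_i=0$.

(ii) Keep one factor $M_N$, project the others to $B_{N-1}^{\otimes a}\otimes M_{N-1}^{\otimes(b-1)}$, and apply an arbitrary linear form $\varphi$ to them. We get $\sum_iK_i\cdot X^i=0$ in $M_N$, where, in Sweedler's notation,
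\[
X^i\coloneqq\sum\varphi\bigl(u_{i(1)}\cdot(h^{\otimes a}\otimes H^{\otimes(b-1)})\bigr)\,u_{i(2)}\cdot H.
\]
For $0<z<N$, the element $\sum_i(K_i\cdot X^i)_{z,0}|_{x_0=0}$ thus lies in $B_Nx_z$. By Lemma \ref{lem:formula}, its part of degree $p$ in $x_N$ is obtained from the $L_i$ by replacing each word $wx_y$ of $L_i$ by
\[
wx_y(X^i_{z,0}-X^i_{z,y})+\delta_{yz}\,wX^i_z.
\]
Here $\delta_{yz}$ is Kronecker's symbol, and $x_0=x_N=0$ in $X^i_{z,0}$, $X^i_{z,y}$ and $X^i_z$.

All $p$ letters $x_N$ in this expression come from $wx_y$, which has length at most $\ell$. So it can contain a word beginning with $W$ only if $wx_y=W$. It follows that
\[
\sum_ic_i(X^i_{z,0}-X^i_{z,N})\big|_{x_0=x_N=0}\in Ex_z\qquad(0<z<N).
\]
Since $\ad(Ex_z)x_z=0$, Lemma \ref{lem:euler} gives $\sum_ic_iX^i_0|_{x_0=x_N=0}=0$. As $\varphi$ was arbitrary, $u'$ has type $(a+1,b-1)$.
\end{proof}

If $u$ has minimal depth for its type, part (i) forces $\ell>a$. Consequently,
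\begin{equation}\label{eq:recursion}
\delta(a,0)>a,\qquad\delta(a,b)\geq a+1+\delta(a+1,b-1)\quad(b\geq1).
\end{equation}
Evenness allows us to sharpen the first inequality.

\begin{Lem}\label{lem:base}
We have $\delta(a,0)\geq2a+2$ for $a\geq1$.
\end{Lem}

\begin{proof}
Let $a=1$, and suppose that $u$ has type $(1,0)$ and minimal depth $d\leq3$. Equation \eqref{eq:lead} holds with $Q_i=u_i\cdot h\in\ff$, where $h$ now denotes its image in $\ff$. By minimality, the $Q_i$ with $u_i$ of depth less than $d$ are linearly independent. We show that all $L_i$ vanish, which is a contradiction.

Let $E^-$ be the space of linear forms $\sum_{0<y<N}c_yx_y$ with $c_{N-y}=-c_y$. Clearly $h\notin E^-$. If $F$ has depth two, (a)--(d) give
\[
F(0,y,N)=F(N,N-y,0)=-F(0,N-y,N).
\]
So the part of $\fk$ of degree two lies in $\xi(E^-)$, and the part of degree one lies in $\QQ\xi(1)$. Note also that $[\xi(f),Q]=-\xi(Qf)$ for $Q\in\ff$.

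\emph{The case $p=d$.} Here \eqref{eq:lead} says that $\ad(x_N)^dh=0$, which is false.

\emph{The case $p=1$, $d=2$.} Here \eqref{eq:lead} reads $hf+Q=0$, with $f$ linear and $Q$ a combination of the $Q_i$. The PBW symbol of degree two gives $f=0$, and then $Q=0$.

\emph{The case $p=1$, $d=3$.} Here \eqref{eq:lead} reads $hf+\sum_jQ_jf_j+Q=0$. The elements $f$ and $Q_j$ have degree two, the $f_j$ lie in $E^-$, and $Q$ is a combination of the $Q_i$ of degree three. The symbol of degree three shows that $f\in\ff$. The symbol of degree two then gives $h\otimes f+\sum_jf_j\otimes Q_j=0$. Hence $f_j\in\QQ h\cap E^-=0$, and $f=Q=0$.

\emph{The case $p=2$, $d=3$.} Write the $L_i$ belonging to $u_i=1$ as $\xi(f)\xi(1)+\xi(1)\xi(f')$, with $f,f'$ linear. Modulo $I$ it lies in $\xi(E^-)\xi(1)$, by the PBW theorem for $\fk$. So $f+f'\in E^-$. Equation \eqref{eq:lead} reads
\[
[\xi(f),\xi(h)]+[\xi(1),\xi(hf'+Q)]=0,
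\]
with $Q$ a combination of the $Q_i$. Hence $f\in\QQ h$ and $hf'+Q=0$. Thus $f'=Q=0$, and then $f=0$.

We have proved $\delta(1,0)\geq4$. Now let $u$ have type $(a,0)$ and depth $d$. By \eqref{eq:recursion}, there is a largest $n\geq a$ such that $u$ has type $(n,0)$. The tensor $u\cdot h^{\otimes(n+1)}$ is non-zero and symmetric. So it has a non-zero component of multidegree $(d_0+1,\dots,d_n+1)$ with $d_0\leq\cdots\leq d_n$ and $\sum d_i=d$. Choose a linear form $\varphi$ on the last $n-1$ factors that is supported in their multidegree and does not kill this component. Then
\[
v\coloneqq\sum\varphi(u_{(2)}\cdot h^{\otimes(n-1)})\,u_{(1)}
\]
satisfies $v\cdot h=0$ and $v\cdot h^{\otimes2}\neq0$. So $v$ has type $(1,0)$ and depth $d_0+d_1$. We conclude that $4\leq d_0+d_1\leq2d/(a+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graded}]
For large $N$, the image of $u$ in $U(\fg_N)$ has type $(0,m)$. By \eqref{eq:recursion} and Lemma \ref{lem:base},
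\[
d\geq\delta(0,m)\geq(1+2+\cdots+m)+\delta(m,0)\geq\frac{(m+1)(m+4)}2.\qedhere
\]
\end{proof}

\section{Proofs of Theorem \ref{thm:triple} and the corollaries}

\begin{proof}[Proof of Theorem \ref{thm:triple}]
The right side lies in $D_{k,d}$ by Theorem \ref{thm:main} and the shuffle product. Suppose that $\lambda$ kills the right side but not $D_{k,d}$. Let $u$ be as in Lemma \ref{lem:dual}, so that its depth is at most $d$ and $u\cdot H=0$.

The coefficients of $\Delta_3(u)\circ1^{\otimes3}$ are values of $\lambda$ on $P_{k,d}$, so they vanish. Since $v\mapsto v\circ1$ is injective, $\Delta_3(u)=0$. This means that $u$ has PBW degree at most two.

For suitable $N$, the image of $u$ in $U(\fg_N)$ has type $(0,1)$, and only monomials $u_i$ with at most one factor occur in \eqref{eq:u}. Proposition \ref{prop:descent} (ii) gives an element $u'$ of type $(1,0)$. It has positive depth, so it belongs to $\fg_{N-1}$. After decreasing $N$ again, we obtain a non-zero $K\in\fk\subset I$ with $[K,h]=0$ in $B_N$, where $N\geq2$. The centralizer of $h$ in the free Lie algebra is $\QQ h$, and $h\notin I$. This is a contradiction.
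\end{proof}

Lemma \ref{lem:dual} (i) also recovers the parity theorem
\begin{equation}\label{eq:par}
D_{k,d}=D_{k,d-1}\qquad(d\geq1,\ k+d\text{ odd}).
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:low}]
For $d\leq4$, take $m=1$ in Theorem \ref{thm:main}. If $1\leq d\leq9$ and $k+d$ is odd, then \eqref{eq:par} and the case $m=2$ give $D_{k,d}=D_{k,d-1}\subset S_{k,d+1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
There is an element of $\GRT(\cA)$ whose SMZVs are the $\zeta_{\cA}(\bk)$, up to sign. This observation is due to Akagi, Hirose, and Yasuda (see \cite{s}), and it combines three results. The generating series of Deligne's $p$-adic MZVs lies in $\GRT(\QQ_p)$ \cite{u}. For fixed $k$ and large $p$, its coefficients of weight $k$ lie in $p^k\ZZ_p$ \cite{c}. After division by $p^k$, its SMZVs of weight $k$ are congruent modulo $p$, up to sign, to the sums defining $\zeta_{\cA}$ \cite{j}.

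We apply Theorem \ref{thm:main} to this element. In (i), the case $r=1$ follows from $S_{k,1}\subset D_{k,0}=0$. For $2\leq r\leq6$, \eqref{eq:par} gives
\[
S_{k,r}\subset D_{k,r-1}=D_{k,r-2}\subset S_{k,r-1}.
\]
In (ii), let $k_1,\dots,k_n$ be the weights of the factors and $k$ their sum. Then
\[
\prod_iS_{k_i,r_i}\subset\prod_iD_{k_i,r_i-1}\subset D_{k,d}\subset S_{k,d+m}.\qedhere
\]
\end{proof}

\end{document}
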